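\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks, linkcolor=red, anchorcolor=blue, citecolor=green]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture*}{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\newcommand{\den}{\opname{den}}
\newcommand{\rank}{\opname{rank}}
\newcommand{\supp}{\opname{supp}}
\newcommand{\diag}{\opname{diag}}
\newcommand{\In}{\opname{In}}
\newcommand{\Out}{\opname{Out}}
\newcommand{\GL}{\opname{GL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ca}{{\mathcal A}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fd}{\mathfrak{d}}
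\newcommand{\fg}{\mathfrak{g}}
\newcommand{\x}{\mathrm{x}}
\newcommand{\y}{\mathrm{y}}

\begin{document}

\title[Linear independence of denominator vectors]{Linear independence of denominator vectors: the optimal bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the space spanned by the denominator vectors of a cluster, for an arbitrary skew-symmetrizable cluster algebra of rank $n$ and an arbitrary initial seed. Fu, Geng and Liu showed that its dimension is $n$ in types $\mathrm{A}$, $\mathrm{B}$ and $\mathrm{C}$. We prove that the dimension is always at least $\min\{n,3\}$, and that every value from $\min\{n,3\}$ to $n$ occurs. We also factor the matrix of denominator vectors through the strongly connected components of the initial quiver. This gives linear independence whenever each component is of finite type or has at most three vertices. Finally, we determine all systems of linear relations that can hold among the denominator vectors of compatible cluster variables.
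\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}\label{s:introduction}

\subsection{Motivation}
The cluster algebras of Fomin and Zelevinsky~\cite{FZ02} are generated by {\it cluster variables}, which come in {\it clusters} of a fixed cardinality $n$. Once an initial cluster has been chosen, every cluster variable is a Laurent polynomial in it. The exponents in its denominator form an integer vector, the {\it denominator vector}. Fomin and Zelevinsky expected these vectors to parametrize the cluster monomials ({\it cf.}~Conjecture~7.6 of~\cite{FZ07}). As in~\cite{FGL}, we state their conjecture in two parts.

\begin{conjecture*}
Fix a cluster algebra and an initial seed.
\begin{itemize}
\item[(a)] A cluster monomial is determined by its denominator vector.
\item[(b)] The $n$ denominator vectors of any cluster are linearly independent.
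\end{itemize}
\end{conjecture*}

Part (a) implies part (b), as one sees by splitting a relation into its positive and negative terms. The conjecture holds in rank two~\cite{SZ}, for bipartite initial seeds of finite type~\cite{FZ07}, and more generally for acyclic initial seeds~\cite{CK,RupelStella}. Oriented cycles in the initial quiver make the problem harder. Using cluster tubes, Fu, Geng and Liu proved (b) for all initial seeds of type $\mathrm{A}$, $\mathrm{B}$ and $\mathrm{C}$ ({\it cf.}~Theorem~1.2 of~\cite{FGL}). Later, Fu and Geng obtained (a) for these types~\cite{FG22} and then for all finite types~\cite{FG24b}. It is also known for many triangulated surfaces~\cite{FG24a,Yurikusa}.

On the other hand, Fei~\cite{Fei} disproved (a) by finding two cluster variables with the same denominator vector in rank four. This pair does not contradict (b). Its $g$-vectors are $(6,-5,3,-2)$ and $(3,-2,6,-5)$ ({\it cf.}~\cite{Yurikusa}), and two vectors which are congruent modulo $3$ cannot belong to the same $\Z$-basis.

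In this paper we drop the hypothesis on the type in the theorem of Fu, Geng and Liu, and we determine exactly how much of its conclusion remains true.

\subsection{Main results}
Let $B$ be an $n\times n$ skew-symmetrizable integer matrix and $\ca(B)$ the cluster algebra with initial exchange matrix $B$. For a cluster $\y=\{y_1,\dots,y_n\}$ of $\ca(B)$, the {\it $D$-matrix}
\[
D(\y)=(\den(y_1),\dots,\den(y_n))\in M_n(\Z)
\]
has the denominator vectors as its columns. Part (b) of the conjecture says that $\rank D(\y)=n$. Our first result gives the true range of this rank ({\it cf.}~Theorems~\ref{t:lower-bound} and~\ref{t:sharp}).

\begin{theorem}\label{t:thm1}
\begin{itemize}
\item[(1)] For every $n\times n$ skew-symmetrizable matrix $B$ and every cluster $\y$ of $\ca(B)$, we have
\[
\rank D(\y)\geq \min\{n,3\}.
\]
\item[(2)] For every $n\geq 4$, there is an $n\times n$ skew-symmetric matrix $B$ such that
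\[
\{\rank D(\y)~|~\y\text{ is a cluster of }\ca(B)\}=\{3,4,\dots,n\}.
\]
\end{itemize}
\end{theorem}

Thus (b) holds for all cluster algebras of rank $n$ if and only if $n\leq 3$, and the best general bound does not grow with $n$. The proof of (1) is a short convexity argument, which shows that no row of $D(\y)$ is a nonnegative combination of the others. For (2) we construct a cluster whose $n$ rows span the cone over a plane $n$-gon.

More can be said if we take the shape of the initial quiver into account. Consider the directed graph with an edge $i\to j$ whenever $b_{ij}>0$. We call the vertex sets of its strongly connected components the {\it strong components} of $B$. For a set $S$ of vertices, let $B_S$ be the corresponding principal submatrix. The next result reduces both parts of the conjecture to the strongly connected case ({\it cf.}~Theorem~\ref{t:factorization} and Corollary~\ref{c:reduction}).

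\begin{theorem}\label{t:thm2}
Let $S_1,\dots,S_m$ be the strong components of $B$, and group the rows of the $D$-matrices accordingly. For every cluster $\y$ of $\ca(B)$, there are clusters $\y_a$ of $\ca(B_{S_a})$ and a matrix $E\in\GL_n(\Z)$ with nonnegative entries such that
\[
D(\y)=\diag\big(D(\y_1),\dots,D(\y_m)\big)\,E.
\]
Each of the statements {\rm (a)} and {\rm (b)} holds for $B$ if and only if it holds for all the $B_{S_a}$.
\end{theorem}

Combining these theorems with the finite type case~\cite{FG24b}, we obtain the following ({\it cf.}~Theorem~\ref{t:corank}).

\begin{theorem}\label{t:thm3}
For every cluster $\y$ of $\ca(B)$, we have
\[
n-\rank D(\y)\leq\sum_S(|S|-3),
\]
where $S$ runs over the strong components with $|S|\geq 4$ for which $B_S$ is not of finite type. In particular, the denominator vectors of every cluster are linearly independent if each strong component is of finite type or has at most three vertices.
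\end{theorem}

There is no condition on the arrows between the components, nor on the multiplicities inside a component with three vertices. The last assertion contains Theorem~1.2 of~\cite{FGL}, its extension to all finite types, and the case of acyclic initial seeds. The finite type case is used as an input, whereas the acyclic case follows from Theorem~\ref{t:thm2} alone. The inequality is sharp for all sizes of the components ({\it cf.}~Remark~\ref{r:sharp}).

We then ask which relations can occur. Cluster variables are {\it compatible} if they lie in a common cluster. It turns out that there is only one restriction ({\it cf.}~Theorem~\ref{t:relations}).

\begin{theorem}\label{t:thm4}
A subspace $R\subseteq\Q^m$ is the space of linear relations among the denominator vectors of $m$ distinct compatible cluster variables, in some cluster algebra, if and only if $R\cap\Q_{\geq0}^m=\{0\}$.
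\end{theorem}

For instance, $n-3$ variables of a single cluster can have the same denominator vector. Finally, (b) fails even for acyclic cluster algebras once the initial seed is allowed to be non-acyclic. In that class the rank of a $D$-matrix can stay at most $5$ while $n$ tends to infinity ({\it cf.}~Proposition~\ref{p:acyclic}).

Section~\ref{s:preliminaries} collects the facts that we quote. Theorem~\ref{t:thm1} is proved in Section~\ref{s:rank}, using only the Laurent phenomenon and the recursion for denominator vectors. In Section~\ref{s:factorization} we use scattering diagrams to prove Theorems~\ref{t:thm2} and~\ref{t:thm3}. Section~\ref{s:relations} treats Theorem~\ref{t:thm4} and acyclic cluster algebras.

\subsection*{Convention}
We write $\N=\Z_{\geq 0}$. Exchange matrices are indexed by a set $I$ with $n$ elements, and $e_i$ $(i\in I)$ is the standard basis of $\Z^I$. Vectors are columns unless stated otherwise. Maxima, inequalities and $[v]_+=\max\{v,0\}$ are taken coordinatewise. For $S\subseteq I$ and $v\in\R^I$, we denote by $v_S$ the projection of $v$ to $\R^S\subseteq\R^I$. For a power series $F$ in variables $Y_i$, let $\supp F$ be the set of $c\in\N^I$ such that $Y^c$ occurs in $F$. Inequalities between power series are coefficientwise.

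\section{Preliminaries}\label{s:preliminaries}

\subsection{Recollection on cluster algebras}
Our reference is~\cite{FZ07}. Let $B=(b_{ij})_{i,j\in I}$ be a skew-symmetrizable integer matrix, and fix positive integers $s_i$ with $s_ib_{ij}=-s_jb_{ji}$. Denominator vectors do not depend on the coefficients, so we let $\ca(B)$ be the coefficient-free cluster algebra with initial seed $(B,\x)$, where $\x=\{x_i\}_{i\in I}$. The mutation $\mu_k$ of a seed $(B',\y)$ replaces $y_k$ by
\begin{equation}\label{e:exchange}
y_k'=y_k^{-1}\Big(\prod_i y_i^{[b'_{ik}]_+}+\prod_i y_i^{[-b'_{ik}]_+}\Big).
\end{equation}
We identify a skew-symmetric matrix with the quiver having $[b_{ij}]_+$ arrows from $i$ to $j$, and $i\xrightarrow{a}j$ stands for $a$ parallel arrows. Then $\mu_k$ adds an arrow $i\to j$ for each path $i\to k\to j$, reverses the arrows at $k$, and cancels $2$-cycles.

By the Laurent phenomenon~\cite{FZ02}, each cluster variable is a Laurent polynomial in each cluster. For a cluster monomial $z$, let $-d_i(z)$ be the lowest exponent of $x_i$ in its expansion in $\x$, and put $\den(z)=(d_i(z))_{i\in I}$. Thus $\den(x_i)=-e_i$. For a seed $(B',\y)$, we call $\den(y_k)$ the {\it vector at the vertex $k$}, and we put
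\[
\In(k)=\sum_i[b'_{ik}]_+\den(y_i),\qquad \Out(k)=\sum_i[-b'_{ik}]_+\den(y_i).
\]
By (7.7) of~\cite{FZ07}, we have
\begin{equation}\label{e:recursion}
\den(y_k')=-\den(y_k)+\max\{\In(k),\Out(k)\}.
\end{equation}

The following is Theorem~1.2 of~\cite{FG24b}. It is needed only for Theorem~\ref{t:corank}.

\begin{theorem}\label{t:finite-type}
If $B$ is of finite type, then the cluster monomials of $\ca(B)$ are determined by their denominator vectors.
\end{theorem}

\subsection{Recollection on $g$-vectors and $F$-polynomials}
Each cluster monomial $z$ has a {\it $g$-vector} $g(z)\in\Z^I$ and an {\it $F$-polynomial} $F_z\in\Z[Y_i~|~i\in I]$. They are defined through principal coefficients, and they depend only on $z$, because equalities between cluster variables do not depend on the coefficients~\cite{CL20}. Let $f(z)\in\N^I$ be the vector whose $i$-th coordinate is the degree of $F_z$ in $Y_i$. The vectors $\den$, $g$ and $f$ are additive on the monomials in a fixed cluster. We define matrices $G(\y)$ and $F(\y)$ from $g$ and $f$ in the same way as $D(\y)$.

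\begin{proposition}\label{p:facts}
\begin{itemize}
\item[(1)] The polynomial $F_z$ has nonnegative coefficients and constant term $1$, and $z$ is obtained from $x^{g(z)}F_z$ by substituting $x^{Bc}$ for $Y^c$. Hence
\begin{equation}\label{e:den-support}
d_i(z)=\max\{-(g(z)+Bc)_i~|~c\in\supp F_z\}.
\end{equation}
\item[(2)] A cluster monomial is determined by its $g$-vector, and $G(\y)\in\GL_n(\Z)$ for every cluster $\y$.
\item[(3)] The algebras $\ca(B)$ and $\ca(-B)$ have the same clusters. With respect to $-B$, the cluster monomial $z$ has $F$-polynomial $Y^{f(z)}F_z(Y^{-1})$, the same vector $f(z)$, and $g$-vector $g^-(z)=g(z)+Bf(z)$.
\item[(4)] Let $S\subseteq I$, and apply a sequence of mutations in directions from $S$ to the initial seeds of $\ca(B)$ and $\ca(B_S)$. Let $z'\in\ca(B)$ and $\bar z\in\ca(B_S)$ be corresponding monomials in the resulting variables indexed by $S$. Then $\bar z$ is obtained from $z'$ by setting $x_i=1$ for $i\notin S$, and
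\[
F_{z'}=F_{\bar z},\qquad g(z')_S=g(\bar z),\qquad \den(z')=\den(\bar z)\in\Z^S.
\]
\item[(5)] For every cluster $\y$ and every $S\subseteq I$, there is a sequence of mutations as in $(4)$ with the following property: for every monomial $z$ in $\y$, one of the monomials $z'$ in $(4)$ satisfies $g(z')_S=g(z)_S$.
\end{itemize}
\end{proposition}

\begin{proof}
For (1) and (2), see Corollary~6.3 of~\cite{FZ07} together with~\cite{GHKK}, or Sections~2 and~3 of~\cite{CL20}. The formula for the $F$-polynomial in (3) is in the proof of Proposition~5.3 of~\cite{FZ07}, and the rest of (3) then follows from (1). Part (4) follows from the defining recursions by induction. Part (5) is the enough $g$-pairs property of Cao and Li~\cite{CL20}, which builds on work of Muller~\cite{Muller}.
\end{proof}

\subsection{Recollection on scattering diagrams}\label{ss:scattering}
This subsection is used only in Section~\ref{s:factorization}. We work with the scattering diagram with principal coefficients of~\cite{GHKK}, drawn in $\R^I$ as in~\cite{Muller,Reading,CL20}.

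Put $\langle c,\theta\rangle=\sum_is_ic_i\theta_i$, so that $\langle c,Bc\rangle=0$ for all $c$. For $0\neq c\in\N^I$, let $c^\perp=\{\theta\in\R^I~|~\langle c,\theta\rangle=0\}$ and $|c|=\sum_ic_i$. In the ring $\Q[x_i^{\pm1}][[t_i]]$, we write $Y^c=t^cx^{Bc}$. Let $\partial_c$ be the derivation which multiplies $t^ex^m$ by $\langle c,m\rangle$, and put $\fg_c=\Q\, Y^c\partial_c$. Then $[\fg_c,\fg_{c'}]\subseteq\fg_{c+c'}$, and this bracket vanishes if $c$ and $c'$ are proportional.

A {\it wall} is a closed rational polyhedral cone $\fd$ spanning a hyperplane $c_0^\perp$, where $c_0\in\N^I$ is primitive, together with a power series $f_\fd$ in $Y^{c_0}$ with constant term $1$. It is {\it outgoing} if $Bc_0\notin\fd$. Crossing the wall gives an automorphism $\exp(\pm a_\fd)$. Here $a_\fd\in\prod_{j\geq1}\fg_{jc_0}$ is a nonzero scalar multiple of $\log(f_\fd)\partial_{c_0}$, and the sign depends on the direction of crossing.

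A {\it scattering diagram} $\fD$ is a collection of walls such that, for each $k$, the subcollection $\fD_k$ of walls with a nonconstant term of degree at most $k$ is finite. It is {\it consistent} if the product of the automorphisms along every generic loop is the identity. By Theorem~1.12 of~\cite{GHKK}, there is a consistent scattering diagram $\fD(B)$, unique up to equivalence, which consists of the walls $(e_i^\perp,1+Y_i)$ and of outgoing walls.

Fix a generic point $q\in\R_{>0}^I$. A {\it broken line} for $0\neq g\in\Z^I$ is a continuous path $\pi:(-\infty,0]\to\R^I$ with finitely many linear pieces and $\pi(0)=q$, which avoids the boundaries of walls and the intersections of non-parallel walls. Each piece carries a label $\lambda x^gY^c$ with $\lambda\in\Q$ and $c\in\N^I$, subject to the following rules:
\begin{itemize}
\item a piece with label $\lambda x^gY^c$ has velocity $-(g+Bc)$;
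\item the first label is $x^g$;
\item the label changes only where $\pi$ crosses a wall. The new label is a term of the old label times $f^N$, where $f$ is the product of the functions on the walls through that point and $N$ is the positive integer prescribed by the wall-crossing automorphism.
\end{itemize}
The {\it theta function} $\vartheta_g=x^gF_g(Y)$ is the sum of the last labels of all broken lines for $g$, and $\vartheta_0=1$. In general $F_g$ is a power series. The following is contained in Theorem~1.13, Theorem~4.9 and Proposition~6.4 of~\cite{GHKK}.

\begin{theorem}\label{t:theta}
\begin{itemize}
\item[(1)] Each $F_g$ has nonnegative coefficients and constant term $1$.
\item[(2)] For every cluster monomial $z$, we have $F_{g(z)}=F_z$.
\item[(3)] We have $\vartheta_g\vartheta_h=\sum_{c\in\N^I}\lambda_c\,t^c\vartheta_{g+h+Bc}$ with $\lambda_c\in\N$.
\end{itemize}
\end{theorem}

Setting all $t_i=0$ in (3) shows that $\lambda_0=1$. Therefore
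\begin{equation}\label{e:submultiplicative}
F_{g+h}\leq F_gF_h\qquad\text{for all }g,h\in\Z^I.
\end{equation}

\section{The rank of a $D$-matrix}\label{s:rank}

\subsection{The lower bound}
Fix a cluster $\y$ of $\ca(B)$. We look at the rows of $D(\y)$ rather than at its columns. Let $\rho_i=(d_i(y_j))_{j\in I}$ be the $i$-th row. It is well known that such a row mutates as a tropical point; this is the viewpoint of~\cite{Fei}, for example. We combine it with the convexity of the tropicalization of a Laurent polynomial.

For $w\in\R^I$, give $y_j$ the weight $w_j$. For a nonzero Laurent polynomial $p$ in $\y$, let $\deg_wp$ be the largest weight of a monomial of $p$. As a function of $w$, it is a maximum of linear forms. Hence
\begin{equation}\label{e:convex}
\deg_{\sum a_iw^{(i)}}p\leq\sum a_i\deg_{w^{(i)}}p\qquad\text{whenever all }a_i\geq0.
\end{equation}

\begin{lemma}\label{l:dual}
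For all $i,k\in I$, the number $\deg_{\rho_i}x_k$ equals $-1$ if $i=k$, and $0$ otherwise.
\end{lemma}

\begin{proof}
Extend $\deg_w$ to fractions by $\deg_w(p/p')=\deg_wp-\deg_wp'$. On quotients of polynomials with nonnegative coefficients, it sends products to sums and sums to maxima, since leading terms cannot cancel. By~\eqref{e:exchange}, every cluster variable is such a quotient in $\y$. So $z\mapsto\deg_{\rho_i}z$ satisfies the same recursion~\eqref{e:recursion} as $z\mapsto d_i(z)$. These two functions agree on $\y$, and hence on all cluster variables. Now take $z=x_k$.
\end{proof}

\begin{theorem}\label{t:lower-bound}
Every nontrivial linear relation among the rows of $D(\y)$ has at least two positive and at least two negative coefficients. In particular, any set of at most three rows is linearly independent, and $\rank D(\y)\geq\min\{n,3\}$.
\end{theorem}

\begin{proof}
Suppose that $\sum_ia_i\rho_i=0$ with $a\neq0$. Since we may replace $a$ by $-a$, it suffices to rule out that $J=\{i~|~a_i<0\}$ has at most one element. Assume that it does, and put $w=\sum_{i\notin J}a_i\rho_i$. Then either $w=0$, or $J=\{j\}$ and $w$ is a positive multiple of $\rho_j$.

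Let $k\notin J$. In both cases $\deg_wx_k=0$ by Lemma~\ref{l:dual}. Since $x_k$ is a Laurent polynomial in $\y$, inequality~\eqref{e:convex} gives
\[
0=\deg_wx_k\leq\sum_{i\notin J}a_i\deg_{\rho_i}x_k=-a_k.
\]
Thus $a_k=0$ for all $k\notin J$. As $a\neq 0$, we get $J=\{j\}$ and $\rho_j=0$. This contradicts $\deg_{\rho_j}x_j=-1$.
\end{proof}

\subsection{Mutating a vertex twice}\label{ss:twice}
All our examples are quivers in which each vertex is mutated at most twice. The first mutations are described by the following lemma.

\begin{lemma}\label{l:first}
Mutate the initial seed successively at distinct vertices $k_1,\dots,k_p$. Then the vector produced at $k=k_a$ is
\[
\delta_k=e_k+\max\Big\{\sum_{i}[b'_{ik}]_+\delta_i,\ \sum_i[-b'_{ik}]_+\delta_i\Big\},
\]
where $i$ runs over $k_1,\dots,k_{a-1}$, and $B'$ is the exchange matrix just before, or equivalently just after, the mutation at $k$.
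\end{lemma}

\begin{proof}
By induction, the earlier vectors $\delta_i$ are supported on $\{k_1,\dots,k_{a-1}\}$. A vertex $j$ which has not been mutated carries $-e_j$, and it contributes to at most one of $\In(k)$ and $\Out(k)$. So the $j$-th coordinate of their maximum is $0$, and the formula follows from~\eqref{e:recursion}.
\end{proof}

Each example contains a set $Z=\{z_1,\dots,z_m\}$ of pairwise non-adjacent vertices. A mutation at one vertex of such a set does not change the arrows at the others. So these mutations commute, and we write $\mu_Z$ for their product. If $k\notin Z$ and there is no path $z_i\to k\to z_j$, then the vertices of $Z$ are still pairwise non-adjacent after the mutation at $k$.

We always start by applying $\mu_Z$ to the initial seed, which puts the vector $e_z$ at each $z\in Z$. We then mutate the other vertices and return to $Z$. Let $A,A'$ be the vectors $\In(z),\Out(z)$ at that moment, in either order. Since $\max\{A,A'\}=A+[A'-A]_+$, we have
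\begin{equation}\label{e:cancel}
[A'-A]_+=e_z\quad\Longrightarrow\quad\text{the new vector at $z$ is $A$.}
\end{equation}
In this case the new vector is a combination of the vectors at the neighbors of $z$. We shall arrange for this to happen at all $z\in Z$ at once.

\subsection{Clusters with a $D$-matrix of rank three}
The multiplicities of the arrows come from the following lemma. For $v=(\alpha,\beta,\gamma)$ and $v'=(\alpha',\beta',\gamma')$ in $\Z^3$, put
\[
\kappa(v)=7\gamma+\alpha-\beta,\qquad
P(v,v')=\gamma\gamma'-(9\gamma+\alpha)\alpha'+(\gamma+\beta)\beta'-2\beta\,\kappa(v').
\]

\begin{lemma}\label{l:numbers}
There is a sequence of triples $v_j=(\alpha_j,\beta_j,\gamma_j)$ $(j\geq1)$ of positive integers such that, with $\kappa_j=\kappa(v_j)$,
\begin{itemize}
\item[(i)] $\kappa_j>\alpha_j$, \ $9\alpha_j>\beta_j+\gamma_j$ \ and \ $3\kappa_j>\beta_j$;
\item[(ii)] $P(v_j,v_j)=1$, and $P(v_i,v_j)<0$ for $i\neq j$.
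\end{itemize}
\end{lemma}

\begin{proof}
Let $v(k)=u_0+ku_1+k^2u_2$, where
\[
u_0=(0,0,1),\qquad u_1=(301,-229,-134),\qquad u_2=216\,(13,59,10).
\]
For $k\geq1$, the coordinates $\alpha,\beta,\gamma$ of $v(k)$ are positive, and so are
\begin{align*}
\kappa-\alpha&=2376k^2-709k+7,\\
9\alpha-\beta-\gamma&=10368k^2+3072k-1,\\
3\kappa-\beta&=2808k^2-995k+21.
\end{align*}
The bilinear form $P$ has the values
\[
\big(P(u_a,u_b)\big)_{0\leq a,b\leq 2}=
\begin{pmatrix}1&-3072&-10368\\3072&186624&0\\-176256&0&0\end{pmatrix}.
\]
Consequently,
\[
P(v(k),v(l))=1-384\,(k-l)\big(27(17k-l)-8\big).
\]
Let $k,l$ be positive integers. The last two factors are both positive if $k>l$, and both negative if $l\geq17k$. So we may take $v_j=v(17^{j-1})$.
\end{proof}

Let $n\geq 4$ and $m=n-4$. Define a quiver $Q_n$ with vertices $0,1,2,3,z_1,\dots,z_m$. Its arrows are
\[
0\xrightarrow{9}1,\qquad 0\to3,\qquad 1\to3,\qquad 3\xrightarrow{3}2,\qquad 2\to0
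\]
and, for $1\leq j\leq m$,
\[
z_j\xrightarrow{\alpha_j}1,\qquad 2\xrightarrow{\beta_j}z_j,\qquad 0\xrightarrow{\gamma_j}z_j,\qquad 3\xrightarrow{\kappa_j}z_j.
\]
The vertices $1$ and $2$ are not adjacent, and every path of length two with middle vertex $1$ or $2$ starts or ends at $3$. Hence $\mu_1\mu_2$ does not change the full subquiver on $\{0\}\cup Z$. All arrows in this subquiver start at $0$. So the vertices of $Z$ are pairwise non-adjacent in $\mu_0\mu_1\mu_2(Q_n)$. Our initial quiver is
\[
Q_n^\circ=\mu_Z\mu_0\mu_1\mu_2(Q_n).
\]

\begin{proposition}\label{p:rank-three}
Let $\y$ be the cluster obtained from the initial seed of $\ca(Q_n^\circ)$ by mutating at
\[
Z,\ 0,\ 1,\ 2,\ 3,\ Z,\ 0
\]
in this order. Then every denominator vector of $\y$ is a linear combination of those at the vertices $1$, $2$ and $3$.
\end{proposition}

\begin{proof}
We separate the computation into three steps.

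\noindent{\bf Step 1:} {\it The first mutations.} The mutations at $Z,0,1,2$ lead from $Q_n^\circ$ to $Q_n$. Next we mutate at $3$. By Lemma~\ref{l:first}, the vector at $z_j$ is now $e_{z_j}$, and the vectors at $0,1,2,3$ are
\begin{gather*}
\delta_0=e_0+\sum_i\gamma_ie_{z_i},\qquad
\delta_1=e_1+9\delta_0+\sum_i\alpha_ie_{z_i},\qquad
\delta_2=e_2+\delta_0+\sum_i\beta_ie_{z_i},\\
\delta_3=e_3+\max\Big\{\delta_0+\delta_1,\ 3\delta_2+\sum_i\kappa_ie_{z_i}\Big\}.
\end{gather*}
In the coordinate $z_i$, the two terms of the last maximum are $10\gamma_i+\alpha_i$ and $10\gamma_i+\alpha_i+2\beta_i$. So the coordinates of these vectors are as follows.
\[
\begin{array}{c|cccc}
&\delta_0&\delta_1&\delta_2&\delta_3\\\hline
0&1&9&1&10\\
1&0&1&0&1\\
2&0&0&1&3\\
3&0&0&0&1\\
z_i&\gamma_i&9\gamma_i+\alpha_i&\gamma_i+\beta_i&10\gamma_i+\alpha_i+2\beta_i
\end{array}
\]
The current quiver is $\mu_3(Q_n)$. Since $\kappa_j>\alpha_j$, its arrows are
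\begin{gather*}
0\xrightarrow{9}1,\qquad 0\xrightarrow{2}2,\qquad 1\xrightarrow{3}2,\qquad 2\xrightarrow{3}3,\qquad 3\to0,\qquad 3\to1,\\
0\xrightarrow{\gamma_j+\kappa_j}z_j,\qquad 1\xrightarrow{\kappa_j-\alpha_j}z_j,\qquad 2\xrightarrow{\beta_j}z_j,\qquad z_j\xrightarrow{\kappa_j}3.
\end{gather*}

\noindent{\bf Step 2:} {\it The second mutation at $Z$.} We have $\Out(z_j)=\kappa_j\delta_3$ and
\[
\In(z_j)-\Out(z_j)=\gamma_j\delta_0-\alpha_j\delta_1+\beta_j\delta_2+\kappa_j(\delta_0+\delta_1-\delta_3).
\]
By the table, the coordinates of this difference at $0,1,2,3$ and $z_i$ are
\[
\gamma_j-9\alpha_j+\beta_j,\qquad-\alpha_j,\qquad\beta_j-3\kappa_j,\qquad-\kappa_j\qquad\text{and}\qquad P(v_i,v_j).
\]
By Lemma~\ref{l:numbers}, its positive part is $e_{z_j}$. According to~\eqref{e:cancel}, the new vector at $z_j$ is $\kappa_j\delta_3$.

\noindent{\bf Step 3:} {\it The second mutation at $0$.} Put $s=\sum_j(\gamma_j+\kappa_j)\kappa_j$. The mutations in Step~2 reverse the arrows $0\to z_j$. They create $s$ arrows $0\to3$, to be cancelled against the arrow $3\to0$, and they leave the arrows $0\to1$ and $0\to2$ unchanged. Therefore
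\[
\In(0)=\max\{s,1\}\,\delta_3,\qquad\Out(0)-\In(0)=9\delta_1+2\delta_2-\delta_3.
\]
The coordinates of the latter vector are $73,\ 8,\ -1,\ -1$ and $73\gamma_i+8\alpha_i$. So its positive part is $\delta_0+8\delta_1$. By~\eqref{e:recursion}, the new vector at $0$ is $8\delta_1+\max\{s,1\}\,\delta_3$.

Altogether, the denominator vectors of $\y$ are
\[
8\delta_1+\max\{s,1\}\,\delta_3,\quad\delta_1,\quad\delta_2,\quad\delta_3,\quad\kappa_1\delta_3,\ \dots,\ \kappa_m\delta_3.\qedhere
\]
\end{proof}

We can now complete the proof of Theorem~\ref{t:thm1}.

\begin{theorem}\label{t:sharp}
For $n\geq4$, the ranks of the $D$-matrices of $\ca(Q_n^\circ)$ are precisely $3,4,\dots,n$.
\end{theorem}

\begin{proof}
By Theorem~\ref{t:lower-bound}, no rank is smaller than $3$. Along the sequence of mutations in Proposition~\ref{p:rank-three}, the rank starts at $n$ and ends at $3$. A mutation changes only one column, so it changes the rank by at most one. Hence all intermediate values occur.
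\end{proof}

\section{The factorization theorem and its applications}\label{s:factorization}

In Subsections~\ref{ss:walls} and~\ref{ss:projection}, we fix a decomposition $I=U\sqcup L$ into nonempty subsets such that
\begin{equation}\label{e:triangular}
b_{il}\geq0\qquad\text{for all }i\in U\text{ and }l\in L.
\end{equation}
One says that $B$ is a {\it triangular extension} of $B_U$ and $B_L$. Since $\langle c_U,Bc_U\rangle=0$, we have
\begin{equation}\label{e:monotone}
\langle c_U,Bc\rangle=\langle c_U,Bc_L\rangle\geq0\qquad\text{for all }c\in\N^I.
\end{equation}

\subsection{Walls of a triangular extension}\label{ss:walls}
In this subsection we show that certain theta functions do not involve the variables indexed by $U$. Triangular extensions of matrices with reddening sequences were studied by Cao and Li~\cite{CL19}. Weng~\cite{Weng} computed the $F$-polynomials of their Donaldson--Thomas transformations in the case of quivers, and Lemma~\ref{l:no-U} is close to that result. We cannot assume that a reddening sequence exists, so we argue directly with the walls.

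\begin{lemma}\label{l:walls}
Let $0\neq c\in\N^I$. Let $\theta\in c^\perp$ be a point which lies neither on the boundary of a wall of $\fD(B)$ nor on two non-parallel walls. If the product of the functions on the walls $\fd$ with $\theta\in\fd\subseteq c^\perp$ is not $1$, then $\langle c_U,\theta\rangle\leq0$.
\end{lemma}

\begin{proof}
Fix $k$ and work with the finite diagram $\fD(B)_k$, modulo terms of degree greater than $k$. Call a point {\it regular} if it lies neither on the boundary of one of these walls nor on two non-parallel ones. For $0<|c|\leq k$ and a regular point $\theta\in c^\perp$, let $a_c(\theta)$ be the $\fg_c$-component of $\sum_{\fd\ni\theta}a_\fd$. We prove by induction on $|c|$ that
\begin{equation}\label{e:claim}
a_c(\theta)\neq0\quad\Longrightarrow\quad\langle c_U,\theta\rangle\leq0.
\end{equation}
As $k$ is arbitrary and the inequality depends only on the ray through $c$, this proves the lemma.

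Consider the convex set $H=\{\theta\in c^\perp~|~\langle c_U,\theta\rangle>0\}$, which is open in $c^\perp$. We have to show that $a_c$ vanishes at the regular points of $H$. If $c$ is a multiple of some $e_i$, then $H$ is empty. So we may assume that all walls in $c^\perp$ are outgoing.

Let $\theta_0\in H$, let $W$ be a small ball around $\theta_0$ in $\R^I$, and let $\theta_+\neq\theta_-$ be regular points of $W\cap c^\perp$. Choose a generic loop in $W$ which meets $c^\perp$ only at $\theta_+$ and $\theta_-$, where it crosses in opposite directions. The product of the automorphisms along the loop is the identity. Take the $\fg_c$-component of its logarithm. By the Baker--Campbell--Hausdorff formula, $a_c(\theta_+)-a_c(\theta_-)$ is a linear combination of iterated brackets of elements
\[
a_{c^1}(\theta_1),\dots,a_{c^r}(\theta_r),\qquad r\geq2,\quad c^1+\dots+c^r=c,
\]
where the $\theta_j\in W$ are regular. If such a bracket is nonzero, then $\sum_j\langle c^j_U,\theta_j\rangle\leq0$ by induction. However, this sum differs from $\langle c_U,\theta_0\rangle>0$ by at most $|c|\max_is_i$ times the radius of $W$. So all the brackets vanish when $W$ is small, and $a_c(\theta_+)=a_c(\theta_-)$. Since $H$ is connected and its regular points are dense, $a_c$ is constant on the regular points of $H$.

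Let $\theta\in H$. By~\eqref{e:monotone}, we have $\theta+\lambda Bc\in H$ for all $\lambda\geq0$. The finitely many walls in $c^\perp$ are closed cones which do not contain $Bc$. Hence, for large $\lambda$, a neighborhood of $\theta+\lambda Bc$ meets none of them. So the constant is zero, which proves~\eqref{e:claim}.
\end{proof}

\begin{lemma}\label{l:no-U}
If $g\in\Z^I$ and $g_U=0$, then $\supp F_g\subseteq\N^L$.
\end{lemma}

\begin{proof}
We may assume that $g\neq0$. Let $\pi$ be a broken line for $g$, and let $c(\tau)$ be the exponent of $Y$ in its label at time $\tau$. Put
\[
\varphi(\tau)=\langle c(\tau)_U,\pi(\tau)\rangle.
\]
On the first piece, $\varphi=0$. On a piece with exponent $c$, the derivative of $\varphi$ is $-\langle c_U,g+Bc\rangle$, which is at most $0$ by~\eqref{e:monotone} and $g_U=0$. When the exponent increases by $c'\neq 0$ at a point $\theta$, the function $\varphi$ jumps by $\langle c'_U,\theta\rangle$, which is at most $0$ by Lemma~\ref{l:walls}. Thus $\langle c(0)_U,q\rangle\leq0$. All coordinates of $q$ are positive, so $c(0)_U=0$.
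\end{proof}

\subsection{Projections of cluster monomials}\label{ss:projection}
The enough $g$-pairs property projects $g$-vectors to any set of vertices. Under the assumption~\eqref{e:triangular}, this projection also respects denominator vectors.

\begin{lemma}\label{l:projection}
For every cluster monomial $z$ of $\ca(B)$, there is a unique cluster monomial $z_U$ of $\ca(B_U)$ with $g(z_U)=g(z)_U$. It satisfies
\[
\den(z_U)=\den(z)_U\qquad\text{and}\qquad f(z_U)=f(z)_U.
\]
For every cluster $\y$, the monomials $(y_j)_U$ are all monomials in one cluster $\y_U$ of $\ca(B_U)$.
\end{lemma}

\begin{proof}
Existence, uniqueness and the last assertion follow from Proposition~\ref{p:facts}~(2), (4) and~(5). Let $z'\in\ca(B)$ be the monomial corresponding to $z_U$ as in Proposition~\ref{p:facts}~(4). Its cluster contains $x_l$ for all $l\in L$. Multiplying $z'$ by large powers of these variables, we obtain a cluster monomial with $F$-polynomial $F_{z_U}$ and $g$-vector $g(z)+h$, where $h\in\N^L$.

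We have $F_h=1$, since $x^h$ is a cluster monomial. Theorem~\ref{t:theta}~(2) and two applications of~\eqref{e:submultiplicative} give
\[
F_{z_U}=F_{g(z)+h}\ \leq\ F_z\ \leq\ F_{g(z)+h}F_{-h}=F_{z_U}F_{-h}.
\]
Here $\supp F_{z_U}\subseteq\N^U$, and $\supp F_{-h}\subseteq\N^L$ by Lemma~\ref{l:no-U}. Therefore
\[
\{c_U~|~c\in\supp F_z\}=\supp F_{z_U}\subseteq\supp F_z.
\]
This proves $f(z_U)=f(z)_U$. For $i\in U$ and $c\in\N^I$, we have $(Bc)_i\geq(Bc_U)_i$ by~\eqref{e:triangular}. So the maximum in~\eqref{e:den-support} is attained on $\supp F_{z_U}$, and $d_i(z)=d_i(z_U)$.
\end{proof}

The matrix $-B$ satisfies~\eqref{e:triangular} with the roles of $U$ and $L$ interchanged. We apply Lemma~\ref{l:projection} to it and use Proposition~\ref{p:facts}~(3). For each $z$, we obtain a unique cluster monomial $z_L$ of $\ca(B_L)$ such that
\[
g^-(z_L)=g^-(z)_L,\qquad\den(z_L)=\den(z)_L,\qquad f(z_L)=f(z)_L.
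\]
Again the $(y_j)_L$ are monomials in one cluster $\y_L$ of $\ca(B_L)$.

\begin{proposition}\label{p:two-blocks}
\begin{itemize}
\item[(1)] A cluster monomial $z$ is determined by the pair $(z_U,z_L)$.
\item[(2)] For every cluster $\y$, there is a matrix $E\in\GL_n(\Z)$ with nonnegative entries such that $D(\y)=\diag(D(\y_U),D(\y_L))\,E$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $B_{LU}$ be the submatrix of $B$ with rows in $L$ and columns in $U$. Written out, the equality $g^-(z)_L=g^-(z_L)$ reads
\[
g(z)_L+B_{LU}f(z_U)+B_Lf(z_L)=g(z_L)+B_Lf(z_L).
\]
Hence
\begin{equation}\label{e:g-formula}
g(z)_U=g(z_U),\qquad g(z)_L=g(z_L)-B_{LU}f(z_U).
\end{equation}
Now (1) follows from Proposition~\ref{p:facts}~(2).

For (2), let the $j$-th column of $E$ consist of the exponents of $(y_j)_U$ in $\y_U$, followed by those of $(y_j)_L$ in $\y_L$. The formula for $D(\y)$ holds because both projections respect denominator vectors. By~\eqref{e:g-formula},
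\[
G(\y)=\begin{pmatrix}G(\y_U)&0\\-B_{LU}F(\y_U)&G(\y_L)\end{pmatrix}E.
\]
All three matrices are integral and $\det G(\y)=\pm1$. So $\det E=\pm1$.
\end{proof}

\subsection{Application to the denominator conjecture}
We return to an arbitrary skew-symmetrizable matrix $B$, with strong components $S_1,\dots,S_m$.

\begin{theorem}\label{t:factorization}
For every cluster $\y$ of $\ca(B)$, there are clusters $\y_a$ of $\ca(B_{S_a})$ and a matrix $E\in\GL_n(\Z)$ with nonnegative entries such that
\[
D(\y)=\diag\big(D(\y_1),\dots,D(\y_m)\big)\,E.
\]
In particular, $\rank D(\y)=\sum_a\rank D(\y_a)$ and $|\det D(\y)|=\prod_a|\det D(\y_a)|$.
\end{theorem}

\begin{proof}
We use induction on $m$, the case $m=1$ being trivial. Let $m>1$. Some strong component $U$ receives no edge from its complement $L$, so that~\eqref{e:triangular} holds. The strong components of $B_L$ are the remaining strong components of $B$. Apply Proposition~\ref{p:two-blocks}~(2) to $\y$ and the induction hypothesis to $\y_L$.
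\end{proof}

\begin{corollary}\label{c:reduction}
Each of the statements {\rm (a)} and {\rm (b)} of the conjecture holds for $B$ if and only if it holds for $B_{S_1},\dots,B_{S_m}$.
\end{corollary}

\begin{proof}
By Proposition~\ref{p:facts}~(4), a counterexample for a principal submatrix lifts to a counterexample for $B$. The converse for (b) follows from Theorem~\ref{t:factorization}.

For the converse for (a), choose $U$ and $L$ as in the previous proof. By induction, we may assume that (a) holds for $B_U$ and $B_L$. Let $z,z'$ be cluster monomials with $\den(z)=\den(z')$. Then $\den(z_U)=\den(z'_U)$ and $\den(z_L)=\den(z'_L)$. Hence $z_U=z'_U$ and $z_L=z'_L$, and $z=z'$ by Proposition~\ref{p:two-blocks}~(1).
\end{proof}

\begin{theorem}\label{t:corank}
Let $\mathcal S$ be the set of strong components $S$ such that $|S|\geq4$ and $B_S$ is not of finite type. For every cluster $\y$ of $\ca(B)$, we have
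\[
n-\rank D(\y)\leq\sum_{S\in\mathcal S}(|S|-3).
\]
In particular, {\rm (b)} holds if $\mathcal S$ is empty. If all strong components are of finite type, then {\rm (a)} holds as well.
\end{theorem}

\begin{proof}
By Theorem~\ref{t:factorization}, the left hand side is $\sum_a(|S_a|-\rank D(\y_a))$. The $a$-th term is at most $[\,|S_a|-3]_+$ by Theorem~\ref{t:lower-bound}. It is zero when $B_{S_a}$ is of finite type, by Theorem~\ref{t:finite-type}. The last assertion follows from Theorem~\ref{t:finite-type} and Corollary~\ref{c:reduction}.
\end{proof}

\begin{remark}\label{r:sharp}
The quiver $Q_n^\circ$ has a $D$-matrix of corank $n-3$. By Theorem~\ref{t:corank}, it must be strongly connected and not of finite type. A strong component never has exactly two vertices. So disjoint unions of single vertices, oriented triangles and quivers $Q^\circ_n$ attain the bound for any possible list of sizes of the strong components.
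\end{remark}

\section{Linear relations among denominator vectors}\label{s:relations}

We keep the method of Subsection~\ref{ss:twice}, now with the simpler multiplicities
\[
\alpha_j=2j,\qquad\beta_j=2j^2-1,\qquad\gamma_j=2j^2\qquad(1\leq j\leq m).
\]
They satisfy $\alpha_j,\beta_j\leq\gamma_j$ and
\begin{equation}\label{e:parabola}
\alpha_i\alpha_j+\beta_i\beta_j-\gamma_i\gamma_j=1-2(i-j)^2.
\end{equation}

\subsection{Prescribed relations}

\begin{proposition}\label{p:prescribed}
Let $(w_{kj})$ be an $r\times m$ matrix of positive integers, where $r,m\geq1$. There is a skew-symmetric cluster algebra of rank $m+r+3$ with a cluster in which $r$ variables have linearly independent denominator vectors $\varepsilon_1,\dots,\varepsilon_r$, and $m$ further variables have the denominator vectors
\[
\sum_{k=1}^rw_{kj}\varepsilon_k\qquad(1\leq j\leq m).
\]
\end{proposition}

\begin{proof}
Put $M=2m^2$ and $N=2M+\max_{k,j}w_{kj}$. Let $Q$ be the quiver with vertices $1,2,3,p_1,\dots,p_r,z_1,\dots,z_m$ and arrows
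\begin{gather*}
z_j\xrightarrow{\alpha_j}1,\qquad z_j\xrightarrow{\beta_j}2,\qquad3\xrightarrow{\gamma_j}z_j,\\
z_j\xrightarrow{w_{kj}}p_k,\qquad1\xrightarrow{M}p_k,\qquad2\xrightarrow{M}p_k,\qquad p_k\xrightarrow{N}3.
\end{gather*}
The vertices $1,2,3$ are pairwise non-adjacent, and there is no path of length two from $Z$ to $Z$. Take $\mu_Z\mu_1\mu_2\mu_3(Q)$ as the initial quiver. The mutations at $Z,1,2,3$ lead back to $Q$. By Lemma~\ref{l:first}, they produce the vectors $e_{z_j}$ and
\begin{equation}\label{e:deltas}
\delta_1=e_1+\sum_i\alpha_ie_{z_i},\qquad\delta_2=e_2+\sum_i\beta_ie_{z_i},\qquad\delta_3=e_3+\sum_i\gamma_ie_{z_i}.
\end{equation}
By~\eqref{e:parabola}, we have
\begin{equation}\label{e:difference}
\alpha_j\delta_1+\beta_j\delta_2-\gamma_j\delta_3=\alpha_je_1+\beta_je_2-\gamma_je_3+\sum_i\big(1-2(i-j)^2\big)e_{z_i}.
\end{equation}

Next we mutate at the pairwise non-adjacent vertices $p_1,\dots,p_r$. Note that $N\gamma_i\geq M(\alpha_i+\beta_i)+w_{ki}$. So the vector produced at $p_k$ is
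\[
\varepsilon_k=e_{p_k}+\max\Big\{M\delta_1+M\delta_2+\sum_iw_{ki}e_{z_i},\ N\delta_3\Big\}=e_{p_k}+M(e_1+e_2)+N\delta_3.
\]
The coordinates at the $p_k$ show that these vectors are linearly independent.

Put $W_j=\sum_kw_{kj}\geq1$. Since $NW_j>\gamma_j$, the arrows at $z_j$ are now
\[
p_k\xrightarrow{w_{kj}}z_j,\qquad z_j\xrightarrow{\alpha_j}1,\qquad z_j\xrightarrow{\beta_j}2,\qquad z_j\xrightarrow{NW_j-\gamma_j}3.
\]
Hence $\In(z_j)=\sum_kw_{kj}\varepsilon_k$ and
\[
\Out(z_j)-\In(z_j)=\alpha_j\delta_1+\beta_j\delta_2-\gamma_j\delta_3-MW_j(e_1+e_2)-\sum_kw_{kj}e_{p_k}.
\]
By~\eqref{e:difference} and $\alpha_j,\beta_j\leq M$, the positive part of this vector is $e_{z_j}$. We finally mutate at $Z$. According to~\eqref{e:cancel}, the new vector at $z_j$ is $\sum_kw_{kj}\varepsilon_k$.
\end{proof}

\begin{theorem}\label{t:relations}
For a subspace $R\subseteq\Q^m$, where $m\geq1$, the following are equivalent.
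\begin{itemize}
\item[(1)] There are a skew-symmetrizable matrix $B$ and distinct compatible cluster variables $y_1,\dots,y_m$ of $\ca(B)$ such that $R=\{a\in\Q^m~|~\sum_ja_j\den(y_j)=0\}$.
\item[(2)] $R\cap\Q^m_{\geq0}=\{0\}$.
\end{itemize}
If they hold, then $B$ can be chosen skew-symmetric of size $2m-\dim R+3$.
\end{theorem}

\begin{proof}
Assume (1), and let $a\in R\cap\N^m$. The cluster monomial $z=\prod_jy_j^{a_j}$ has $\den(z)=0$. Since $0\in\supp F_z$, formula~\eqref{e:den-support} gives $g(z)\geq0$. By Proposition~\ref{p:facts}~(2), $z$ is the initial cluster monomial $x^{g(z)}$. As $\den(z)=0$, we get $z=1$, and so $a=0$.

Assume (2). By Gordan's theorem of the alternative, the orthogonal complement of $R$ in $\Q^m$ contains a vector with positive coordinates. Hence it has a basis consisting of vectors of positive integers. Let these be the rows of $(w_{kj})$, so that $r=m-\dim R$. The kernel of this matrix is $R$, and Proposition~\ref{p:prescribed} gives (1).
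\end{proof}

Taking $r=1$ and all $w_{1j}=1$ in Proposition~\ref{p:prescribed}, we obtain the following.

\begin{corollary}
For every $n\geq5$, there is a cluster algebra of rank $n$ with a cluster in which $n-3$ variables have the same denominator vector.
\end{corollary}

By Theorem~\ref{t:lower-bound}, the number of such variables cannot exceed $n-2$.

\subsection{Acyclic cluster algebras}
A cluster algebra is {\it acyclic} if one of its seeds has an acyclic quiver. The conjecture holds when this seed is the initial one~\cite{CK,RupelStella}. In contrast to types $\mathrm{A}$, $\mathrm{B}$ and $\mathrm{C}$, linear independence need not persist at the other seeds.

\begin{proposition}\label{p:acyclic}
Let $n\geq4$.
\begin{itemize}
\item[(1)] Statement {\rm (b)} fails for some initial seed of an acyclic skew-symmetric cluster algebra of rank $n$.
\item[(2)] For some initial seed of an acyclic skew-symmetric cluster algebra of rank $n$, there is a $D$-matrix of rank at most $5$.
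\end{itemize}
\end{proposition}

\begin{proof}
(1) By adding isolated vertices, we reduce to $n=4$. Let $Q$ be the acyclic quiver with arrows $1\to z_1\xrightarrow{2}2$ and $1\xrightarrow{2}z_2\to2$. Take $\mu_Z\mu_1\mu_2(Q)$ as the initial quiver, and mutate at $Z,1,2,Z$. In the coordinates $(1,2,z_1,z_2)$, the vectors at $1$ and $2$ are $\delta_1=(1,0,1,2)$ and $\delta_2=(0,1,2,1)$. The final vectors at $z_1$ and $z_2$ are
\[
\eta_1=\max\{\delta_1,2\delta_2\}-e_{z_1}=(1,2,3,2),\qquad\eta_2=\max\{2\delta_1,\delta_2\}-e_{z_2}=(2,1,2,3).
\]
They satisfy $\eta_1+\delta_1=\eta_2+\delta_2$.

(2) Let $m=n-3$, and omit the vertices $p_k$ from the quiver $Q$ in the proof of Proposition~\ref{p:prescribed}. The resulting quiver $Q'$ is acyclic. Take $\mu_Z\mu_1\mu_2\mu_3(Q')$ as the initial quiver, and mutate at $Z,1,2,3,Z$. The vectors at $1,2,3$ are given by~\eqref{e:deltas}. By~\eqref{e:difference}, the final vector at $z_j$ is
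\[
-e_{z_j}+\gamma_j\delta_3+[\alpha_j\delta_1+\beta_j\delta_2-\gamma_j\delta_3]_+=\gamma_j\delta_3+\alpha_je_1+\beta_je_2.
\]
So all denominator vectors of this cluster lie in the span of $\delta_1,\delta_2,\delta_3,e_1,e_2$.
\end{proof}

\begin{remark}
For acyclic cluster algebras of large rank, the smallest possible rank of a $D$-matrix is therefore $3$, $4$ or $5$. We have not determined which. We also leave open the classification of the strongly connected exchange matrices which satisfy {\rm (b)}. By Corollary~\ref{c:reduction}, it would decide {\rm (b)} for every exchange matrix.
\end{remark}

\end{document}
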